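\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The quantum adjacency algebra of a graph\\ and its commutant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a finite connected graph with a distinguished vertex. Let $T$ be the corresponding subconstituent algebra, and $Q\subseteq T$ the quantum adjacency algebra. Terwilliger and \v{Z}itnik proved that $Q\ne T$ exactly when two irreducible $T$-modules with distinct endpoints are quasi-isomorphic. We give a short proof of their theorem that uses only elementary linear algebra. If $Q\ne T$, then some nonzero matrix commutes with $Q$ and shifts all the subconstituents by the same nonzero amount. The required quasi-isomorphism is a restriction of this matrix.
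\end{abstract}

\noindent
{\bf 2020 Mathematics Subject Classification:} 05E30, 05C50, 16W50.

\section{Introduction}

The subconstituent algebra goes back to Terwilliger's work on association schemes \cite{Talg}, and the quantum adjacency algebra to the work of Hora and Obata on quantum probability \cite{HoraObata}. Both are attached to a finite connected graph with a base vertex $x$. The subconstituent algebra $T$ is generated by the adjacency matrix $A$ and the projections $E_i^*$ onto the spheres around $x$. One can write $A=L+F+R$, where the three terms lower, preserve and raise the distance from $x$. These terms generate the quantum adjacency algebra $Q\subseteq T$.

Terwilliger and \v{Z}itnik \cite[Theorem 9.1]{TZ} showed that $Q\ne T$ if and only if two irreducible $T$-modules with distinct endpoints are quasi-isomorphic, that is, isomorphic up to a shift in the indices of the $E_i^*$. Morales and Palma applied their results to the Shrikhande graph \cite{MP1}, and went on to study $Q$ for the Doob graphs \cite{MP2}.

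The only earlier proof of the theorem that we know is the one in \cite{TZ}. After setting up $\Z$-gradings of $Q$ and $T$, it has three stages. First, irreducible $T$-modules are shown to remain irreducible over $Q$ \cite[Section 6]{TZ}. Second, the subspaces $E_i^*W$ of such a module $W$ are reconstructed, up to a shift, from the action of $Q$; this identifies the $Q$-module isomorphisms \cite[Sections 7, 8]{TZ}. Third, $\dim Q$ and $\dim T$ are compared by means of Wedderburn theory \cite[Sections 2, 6, 9]{TZ}.

In this paper we prove the full theorem without any of these three stages. We work with the matrices that commute with $Q$. If $Q\ne T$, then one of them fails to commute with some $E_j^*$, so it has a nonzero block diagonal other than the main one. That block diagonal still commutes with $Q$. It acts as a quasi-isomorphism on every irreducible $T$-module that it does not annihilate, and it changes the endpoint.

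The tools are classical, and our contribution is to apply them to this problem. Lemma \ref{lem:dc} is the finite-dimensional case of von Neumann's double commutant theorem \cite{vN}. We include its standard proof, so that our argument depends on no cited result. The degree that we use is the one in \cite[Section 5]{TZ}, applied here to the commutant of $Q$. Splitting a homomorphism into homogeneous parts, as in Lemma \ref{lem:parts}, is a standard device for graded modules. See Gordon and Green \cite{GG} and Dugas \cite[Section 2]{Dugas} for that theory, which contains general analogues of Corollary \ref{cor:modules} for indecomposable modules.

Section 2 contains the linear algebra that we need, and Section 3 the definitions. In Section 4 we prove two lemmas on the commutant of $Q$. The main result, Theorem \ref{thm:main}, follows in Section 5. In Section 6 we recover the module-theoretic results of \cite{TZ} as by-products.

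\section{Preliminaries}
\label{sec:prelim}

In this section we fix our conventions and prove the double commutant theorem for matrices.

Let $X$ be a nonempty finite set. The algebra $\Mat_X(\C)$ of complex matrices indexed by $X$ acts on the space $V=\C^X$ of column vectors, whose standard basis we write as $\{\hat y\}_{y\in X}$. As in \cite{TZ}, subalgebras of $\Mat_X(\C)$ contain the identity $I$. For a subalgebra $S$, an \emph{$S$-module} is an $S$-invariant subspace of $V$, and the minimal nonzero $S$-modules are called \emph{irreducible}. An \emph{isomorphism} of $S$-modules is a linear bijection that commutes with the action of $S$. The \emph{commutant} of $S$ is
$$
S'=\{C\in\Mat_X(\C)\mid CB=BC \mbox{ for all } B\in S\}.
$$

Give $V$ and $\Mat_X(\C)$ the inner products $u^t\overline v$ and $\tr(Y^t\overline Z)$. On both spaces, left multiplication by a matrix $B$ is adjoint to left multiplication by $\overline B^{\,t}$. Suppose that $S$ is closed under $B\mapsto\overline B^{\,t}$. Then in both spaces, if a subspace is invariant under left multiplication by $S$, so is its orthogonal complement. Hence the orthogonal projection onto that subspace commutes with left multiplication by $S$. It also follows, by induction on dimension, that $V$ is a sum of irreducible $S$-modules.

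\begin{lemma}
\label{lem:dc}
{\rm \cite{vN}}
Let $S$ be a subalgebra of $\Mat_X(\C)$ closed under $B\mapsto\overline B^{\,t}$. If $E\in\Mat_X(\C)$ commutes with every element of $S'$, then $E\in S$.
\end{lemma}
\begin{proof}
Let $\pi$ be the orthogonal projection of $\Mat_X(\C)$ onto $S$. For $y,z\in X$ define a matrix $C^{y,z}$ by $C^{y,z}v=\pi(v\hat z^{\,t})\hat y$ for $v\in V$. Since $\pi$ commutes with left multiplication by $S$, we have $C^{y,z}\in S'$. Using $I=\sum_z\hat z\hat z^{\,t}$ and $\pi(I)=I$, we find that for $y\in X$,
$$
\pi(E)\hat y=\sum_{z\in X}C^{y,z}E\hat z
=E\sum_{z\in X}C^{y,z}\hat z=E\pi(I)\hat y=E\hat y.
$$
Thus $E=\pi(E)\in S$.
\end{proof}

\section{The algebras $T$ and $Q$}

In this section we define the objects that appear in the theorem, following \cite{TZ}.

From now on $\G$ is a finite, undirected, connected simple graph on the vertex set $X$, with distance function $\partial$ and adjacency matrix $A$, and $x\in X$ is a fixed vertex. For $i\in\Z$ let $E_i^*$ be the diagonal matrix whose $(y,y)$-entry is $1$ if $\partial(x,y)=i$, and $0$ otherwise. Only finitely many $E_i^*$ are nonzero, their sum is $I$, and $E_i^*E_j^*=\delta_{ij}E_i^*$.

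\begin{definition}
For $Y\in\Mat_X(\C)$ and $n\in\Z$, the \emph{part of $Y$ of degree $n$} is
$$
Y^{(n)}=\sum_{i\in\Z}E_{i+n}^*YE_i^*.
$$
\end{definition}

We have
\begin{align}
Y&=\sum_{n\in\Z}Y^{(n)}, \label{eq:sum}\\
Y^{(n)}E_i^*&=E_{i+n}^*Y^{(n)} \qquad\quad (i,n\in\Z). \label{eq:shift}
\end{align}
Indeed, both sides of \eqref{eq:sum} equal $\sum_{i,j}E_j^*YE_i^*$, and both sides of \eqref{eq:shift} equal $E_{i+n}^*YE_i^*$.

\begin{definition}
{\rm \cite{HoraObata,Talg}}
Put $L=A^{(-1)}$, $F=A^{(0)}$, $R=A^{(1)}$. The \emph{subconstituent algebra} $T$ is generated by $A$ and all the $E_i^*$. The \emph{quantum adjacency algebra} $Q$ is generated by $L,F,R$.
\end{definition}

Clearly $Q\subseteq T$. The distances from $x$ to two adjacent vertices differ by at most one, so $A=L+F+R\in Q$. The generators of both algebras are real, with $L^t=R$ and the others symmetric. Hence Section \ref{sec:prelim} applies to both $Q$ and $T$.

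The \emph{endpoint} of an irreducible $T$-module $W$ is $r(W)=\min\{i\mid E_i^*W\ne0\}$.

\begin{definition}
{\rm \cite[Definitions 8.1, 8.3]{TZ}}
Let $U,W$ be irreducible $T$-modules, and put $n=r(W)-r(U)$. A linear bijection $\sigma:U\to W$ is a \emph{quasi-isomorphism} if it commutes with $L,F,R$ and satisfies $\sigma E_i^*=E_{i+n}^*\sigma$ on $U$ for all $i\in\Z$. When such a map exists, $U$ and $W$ are \emph{quasi-isomorphic}.
\end{definition}

\section{A $\Z$-grading for the commutant of $Q$}

In this section we show that $Q'$ is graded by degree, and that its homogeneous elements restrict to quasi-isomorphisms.

\begin{lemma}
\label{lem:parts}
If $C\in Q'$, then $C^{(n)}\in Q'$ for all $n\in\Z$.
\end{lemma}
\begin{proof}
Let $B=A^{(k)}$ be one of $L,F,R$. By \eqref{eq:shift} and $BC=CB$,
$$
BC^{(n)}=\sum_{i\in\Z}E_{i+k+n}^*BCE_i^*
=\sum_{i\in\Z}E_{i+k+n}^*CE_{i+k}^*B=C^{(n)}B.
$$
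\end{proof}

\begin{lemma}
\label{lem:quasi}
Let $\sigma=C^{(n)}$ with $C\in Q'$ and $n\in\Z$. Let $U$ be an irreducible $T$-module such that $\sigma U\ne0$. Then $\sigma U$ is an irreducible $T$-module with endpoint $r(U)+n$, and $\sigma:U\to\sigma U$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:parts}, $\sigma$ commutes with $L,F,R$, and hence with $A$. By \eqref{eq:shift}, $\sigma E_i^*=E_{i+n}^*\sigma$ for all $i\in\Z$. Consequently images and preimages of $T$-modules under $\sigma$ are $T$-modules. In particular $U\cap\ker\sigma$ is a $T$-module. It is not $U$, so it is zero. Thus $\sigma:U\to\sigma U$ is a bijection that matches the $T$-submodules of $U$ with those of $\sigma U$, and so $\sigma U$ is irreducible. Finally $E_{i+n}^*\sigma U=\sigma E_i^*U$ is nonzero exactly when $E_i^*U$ is, so $r(\sigma U)=r(U)+n$.
\end{proof}

\section{When $Q$ differs from $T$}

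In this section we prove the theorem of Terwilliger and \v{Z}itnik.

\begin{theorem}
\label{thm:main}
{\rm \cite[Theorem 9.1]{TZ}}
These four conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $Q\ne T$;
\item[{\rm (ii)}] $Q$ is a proper subalgebra of $T$;
\item[{\rm (iii)}] some two irreducible $T$-modules are isomorphic as $Q$-modules but not as $T$-modules;
\item[{\rm (iv)}] some two irreducible $T$-modules with distinct endpoints are quasi-isomorphic.
\end{itemize}
\end{theorem}
\begin{proof}
${\rm (i)}\Leftrightarrow{\rm (ii)}$ This holds because $Q\subseteq T$.
\smallskip

\noindent
${\rm (i)}\Rightarrow{\rm (iv)}$ Since $A\in Q$ and $Q\ne T$, some $E_j^*$ lies outside $Q$. By Lemma \ref{lem:dc}, some $C\in Q'$ does not commute with $E_j^*$. By \eqref{eq:shift}, $C^{(0)}$ does commute with $E_j^*$. So by \eqref{eq:sum} there is $n\ne0$ with $C^{(n)}\ne0$. As $V$ is a sum of irreducible $T$-modules, one of them, say $U$, satisfies $C^{(n)}U\ne0$. By Lemma \ref{lem:quasi}, $U$ and $C^{(n)}U$ are quasi-isomorphic irreducible $T$-modules whose endpoints differ by $n$.
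\smallskip

\noindent
${\rm (iv)}\Rightarrow{\rm (iii)}$ A quasi-isomorphism commutes with $L,F,R$, so it is an isomorphism of $Q$-modules. An isomorphism of $T$-modules would commute with every $E_i^*$, and would therefore preserve the endpoint.
\smallskip

\noindent
${\rm (iii)}\Rightarrow{\rm (i)}$ If $Q=T$, then the two notions of isomorphism coincide.
\end{proof}

\section{Irreducible $T$-modules viewed as $Q$-modules}

The proof of Theorem \ref{thm:main} is complete. In this section we show that Lemma \ref{lem:quasi} also yields the two structural results on which the original proof rests.

\begin{proposition}
\label{prop:hom}
Let $U,W$ be irreducible $T$-modules. Then every nonzero linear map $\sigma:U\to W$ that commutes with $L,F,R$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Let $C$ be the matrix that acts as $\sigma$ on $U$ and as zero on $U^\perp$. Both subspaces are $Q$-modules, so $C\in Q'$. Since $CV\subseteq W$ and $W$ is a $T$-module, $C^{(n)}U\subseteq W$ for all $n$. If $C^{(n)}U\ne0$, then Lemma \ref{lem:quasi} and the irreducibility of $W$ give $C^{(n)}U=W$ and $n=r(W)-r(U)$. So by \eqref{eq:sum}, $\sigma$ is the restriction to $U$ of $C^{(n)}$ for this one value of $n$. By Lemma \ref{lem:quasi} it is a quasi-isomorphism.
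\end{proof}

\begin{corollary}
\label{cor:modules}
{\rm \cite[Propositions 6.3, 8.6]{TZ}}
Let $U,W$ be irreducible $T$-modules. Then:
\begin{itemize}
\item[{\rm (i)}] $W$ is irreducible over $Q$;
\item[{\rm (ii)}] the $Q$-module isomorphisms from $U$ to $W$ are exactly the quasi-isomorphisms from $U$ to $W$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) The orthogonal projection of $W$ onto a nonzero $Q$-submodule commutes with $L,F,R$. By Proposition \ref{prop:hom} it is a bijection from $W$ to $W$, so the submodule is all of $W$.
\smallskip

\noindent
(ii) One inclusion is Proposition \ref{prop:hom}. The other holds because $L,F,R$ generate $Q$.
\end{proof}

\end{document}
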